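\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{LM}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{question}[thm]{Question}
\newtheorem{rem}[thm]{Remark}

\newcommand{\FF}{\mathfrak{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\tos}{\twoheadrightarrow}
\newcommand{\HF}{{\scriptstyle\mathbf H}_{1}\mathfrak{F}}
\DeclareMathOperator{\Fcd}{\mathfrak{F}cd}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\gd}{gd}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\vcd}{vcd}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\lk}{lk}
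\numberwithin{equation}{section}

\begin{document}

\title[Subadditivity of the $\FF$-cohomological dimension]{Subadditivity of the $\FF$-cohomological dimension \\ and finite dimensional models for proper actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the $\FF$-cohomological dimension is subadditive for all group extensions. We also show that a countable group has a finite dimensional classifying space for proper actions if and only if its $\FF$-cohomological dimension is finite and its finite subgroups satisfy a condition of Helly type. The conjectures of Kropholler--Mislin and of Nucinkis follow for countable linear groups over any field.
\end{abstract}
\maketitle

\section{Introduction}

Write $\FF$ for the class of finite groups. An action of a group $G$ on a CW-complex is called \emph{proper} when every cell has finite stabiliser. A proper $G$-CW-complex in which every finite subgroup has contractible fixed set is a model for $E_{\FF}G$, the \emph{classifying space for proper actions}. The least dimension of a model is denoted by $\gd_{\FF}G$. Its algebraic versions are the Bredon cohomological and homological dimensions $\cd_{\FF}G$ and $\hd_{\FF}G$. Two basic problems are to recognise the groups for which these numbers are finite, and to control them under group extensions. The geometric form of the first problem is the following.

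\begin{conj}[Kropholler--Mislin, {\cite[43.1]{guido}}]\label{KM}
If $G$ lies in $\HF$, that is, if $G$ acts properly on some finite dimensional contractible complex, then $\gd_{\FF}G<\infty$.
\end{conj}

To study the class $\HF$ algebraically, Nucinkis \cite{N99,N00} developed group cohomology relative to the finite subgroups. The associated dimension $\Fcd G$ is at most $\cd_{\FF}G$, and it is finite for $\HF$-groups \cite{bouc,KW}. Nucinkis conjectured that $\Fcd G<\infty$ already forces $\gd_{\FF}G<\infty$. Let $l(G)$ be the supremum of the lengths $r$ of the chains $H_0<H_1<\dots<H_r$ of finite subgroups of $G$. When $l(G)$ is finite both conjectures hold, and $\cd_{\FF}G\leq \Fcd G+l(G)$ \cite{KM,lueck,N00,MP07}.

The extension problem for $\Fcd$ asks whether every extension $N\hookrightarrow G\tos Q$ satisfies
\begin{equation}\label{sub}
\Fcd G\leq \Fcd N+\Fcd Q.
\end{equation}
For virtually torsion-free groups $\Fcd$ is the virtual cohomological dimension, by a theorem of Mart\'inez-P\'erez and Nucinkis \cite{MPN}. Gandini \cite{gandini} reduced the general problem to quotients of prime order. Degrijse \cite[Theorem B]{degrijse} obtained the inequality under a bound on lengths and a finiteness assumption. He worked with the dimension defined by cohomological Mackey functors, which equals $\Fcd$ by \cite{SJG2}. St.~John-Green \cite[Corollary 4.2]{SJG} deduced \eqref{sub} from a comparison with the Gorenstein dimension, assuming that $\Fcd G$ is finite. That finiteness remained open even for finite $Q$.

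Our main result, Theorem \ref{main}, is that \eqref{sub} holds for every group extension. In particular $\Fcd$ is a commensurability invariant. The difficulty, raised in \cite[Section 3]{gandini}, is that the resolution produced by Serre's tensor power construction is not known to split over finite subgroups. We take the tensor power of a simplicial module instead, following the method of Dold and Puppe \cite{DP} for non-additive functors. This preserves the splittings. For a quotient of prime order it also makes all terms above degree $\Fcd N$ induced from $N$, so that they can be cancelled. The proof does not use \cite{degrijse} or \cite{SJG}.

A similar idea applies to Bredon dimensions. L\"uck \cite[Theorem 3.1]{lueck} showed that $\gd_{\FF}G\leq t\gd_{\FF}N+\gd_{\FF}Q$ if the finite subgroups of $Q$ have order at most $t$. Gandini and Nucinkis \cite[Section 3]{GN} note that this argument needs a bound on orders rather than on lengths, and they treat bounded lengths when $N$ is torsion-free. In Theorem \ref{bredon} we prove, for arbitrary $N$, the sharp inequality
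\[
\cd_{\FF}G\leq \gd_{\FF}N+\cd_{\FF}Q+l(Q).
\]

Finally we determine, for countable groups, what must be added to the finiteness of $\Fcd G$ to obtain a finite dimensional model for $E_{\FF}G$. Consider the simplicial complex whose simplices are the subsets of $G$ that generate finite subgroups. Let $\lambda(G)$ be its \emph{Leray number}, the least degree from which all finite full subcomplexes have no reduced homology. Theorem \ref{leray} states that
\[
\lambda(G)\leq \hd_{\FF}G\leq \Fcd G+\lambda(G)
\]
for every group. Hence a countable group has $\gd_{\FF}G<\infty$ exactly when $\Fcd G$ and $\lambda(G)$ are both finite. The homology of posets of finite subgroups has been used to bound Bredon dimensions in \cite{CK,KM,lueck,MP13}, by inductions which need a bound on the torsion. No such bound is needed here. We show that $\lambda(\GL_n(k))$ is bounded in terms of $n$ alone, for every field $k$, and so both conjectures above hold for countable linear groups. We do not settle Conjecture \ref{KM} in general, nor the extension problem for $\gd_{\FF}$ when $l(Q)$ is infinite. For countable groups our results reduce both to the finiteness of $\lambda$.

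\section{Background}

An exact complex of $\Z G$-modules is \emph{$\FF$-split} if it is contractible over $\Z F$ for every finite subgroup $F$ of $G$. A $\Z G$-module is \emph{$\FF$-projective} if it is a summand of a direct sum of modules induced from finite subgroups. An $\FF$-split surjection onto an $\FF$-projective module splits. An \emph{$\FF$-projective resolution} is an $\FF$-split resolution by $\FF$-projective modules, and $\Fcd G$ is the least length of such a resolution of $\Z$. These resolutions restrict to subgroups, so $\Fcd H\leq\Fcd G$ for $H\leq G$.

Given an $\FF$-projective resolution $P_*\tos\Z$, put $K_j=\coker(P_{j+1}\to P_j)$. There are $\FF$-split short exact sequences
\begin{equation}\label{syz}
K_{j+1}\hookrightarrow P_j\tos K_j\qquad(j\geq 0).
\end{equation}
By the relative form of Schanuel's lemma, $\Fcd G\leq j$ if and only if \eqref{syz} splits over $\Z G$. See \cite{N99,N00} for these facts. We call a permutation module \emph{proper} if the stabilisers of its basis elements are finite.

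A \emph{Bredon module} is a functor $M$, covariant or contravariant, from the category of $G$-sets $G/H$ with $H$ finite to abelian groups. We write $M(H)$ for $M(G/H)$. An inclusion $H\leq H'$ induces a map between $M(H)$ and $M(H')$. An element $g\in G$ induces an isomorphism $M(H)\to M(gHg^{-1})$, which is the identity when $g\in H$. If $X$ is a proper $G$-CW-complex, these maps give complexes of $\Z G$-modules
\[
D_j(X;M)=\bigoplus_{\dim\sigma=j}M(G_\sigma),\qquad D^j(X;M)=\prod_{\dim\sigma=j}M(G_\sigma)
\]
in the covariant and the contravariant case respectively. Here $\sigma$ runs over the cells of $X$, and $G_\sigma$ is the stabiliser. The coinvariants $D_*(X;M)_G$ compute the Bredon homology $H_*^G(X;M)$, and the invariants $D^*(X;M)^G$ compute the Bredon cohomology $H^*_G(X;M)$. The same applies to pairs. For $X=E_{\FF}G$, the suprema of the degrees in which these groups can be non-zero are $\hd_{\FF}G$ and $\cd_{\FF}G$. If only modules $M$ with values in $R$-modules are allowed, where $R$ is a commutative ring, we write $\hd_{\FF,R}G$.

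We have $\hd_{\FF}G\leq\cd_{\FF}G\leq\gd_{\FF}G$. In the other direction, by \cite[Theorem 0.1]{LM} and \cite{N04},
\begin{equation}\label{compare}
\gd_{\FF}G\leq\max\{3,\cd_{\FF}G\},\qquad \cd_{\FF}G\leq\hd_{\FF}G+1\ \text{ if $G$ is countable}.
\end{equation}

We use the Dold--Kan correspondence in the form of \cite[8.3 and 8.4]{weibel}. Write $[m]=\{0<1<\dots<m\}$. The \emph{normalised complex} of a simplicial module is the quotient of its chain complex by the images of the degeneracies. A non-negative chain complex $C_*$ is the normalised complex of the simplicial module $\Gamma C$ with
\[
(\Gamma C)_m=\bigoplus_{s\colon[m]\tos[j]}C_j,
\]
where $s$ runs over all order-preserving surjections with domain $[m]$. A surjection $\theta\colon[m']\tos[m]$ acts by sending the summand indexed by $s$ identically onto the summand indexed by $s\theta$. Under this correspondence chain homotopic maps correspond to simplicially homotopic maps.

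A simplicial homotopy between $f,f'\colon A\to B$ is a family of morphisms $h_\alpha\colon A_m\to B_m$, indexed by the order-preserving maps $\alpha\colon[m]\to[1]$. It must satisfy $\theta^*h_\alpha=h_{\alpha\theta}\theta^*$ for every simplicial operator $\theta$, and the two constant maps $\alpha$ must give $f$ and $f'$. These conditions involve only composition. Hence every functor, additive or not, preserves simplicial homotopies when it is applied degreewise.

\section{Simplicial tensor induction and subadditivity}

We need two results of Gandini.

\begin{LM}\cite[3.4]{gandini}\label{perm}
If $\Fcd G=n<\infty$, then $\Z$ has an $\FF$-split resolution of length $n$ by proper permutation $\Z G$-modules.
\end{LM}

\begin{prop}\cite[3.8]{gandini}\label{reduce}
Let $N\hookrightarrow G\stackrel{\pi}{\tos}Q$ be an extension such that $\Fcd\pi^{-1}(F)\leq n$ for all finite $F\leq Q$. Then $\Fcd G\leq n+\Fcd Q$.
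\end{prop}

Let $N$ have finite index in $G$, and let $M$ be a $\Z N$-module. Then $\Z G\otimes_{\Z N}M$ is the direct sum of the groups $M_x=g\otimes M$ for $x=gN\in G/N$, and each $g\in G$ maps $M_x$ isomorphically onto $M_{gx}$. Thus $G$ acts on
\[
T(M)=\bigotimes_{x\in G/N}M_x .
\]
This is the \emph{tensor induced} module \cite[Chapter 5]{evens}. It is a functor of $M$, and $T(\Z)$ is the trivial module $\Z$.

\begin{LM}\label{split}
Let $\varepsilon\colon C_*\tos\Z$ be an $\FF$-split resolution over $\Z N$. Let $P_*$ be the normalised complex of the simplicial $\Z G$-module $T(\Gamma C)$. Then $P_*\tos\Z$ is an $\FF$-split resolution over $\Z G$.
\end{LM}
\begin{proof}
Let $F\leq G$ be finite. For an $F$-orbit $O$ in $G/N$ put $T_O(M)=\bigotimes_{x\in O}M_x$, so that $T(M)=\bigotimes_O T_O(M)$ as a $\Z F$-module. Choose $gN\in O$, and let $H_O$ be the finite group $N\cap g^{-1}Fg$. Let $u\colon M\to M'$ be a map of $\Z N$-modules which is only $H_O$-linear. For $f\in F$ define
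\[
M_{fgN}\to M'_{fgN},\qquad fg\otimes a\mapsto fg\otimes u(a).
\]
If $f'gN=fgN$ then $f'g=fgh$ with $h\in H_O$, so this map depends only on the coset. The tensor product of these maps is an $F$-linear map $T_O(u)$, which is the usual one if $u$ is $N$-linear. So $T_O$ is functorial for $H_O$-linear maps.

Since $C_*\tos\Z$ is $\FF$-split, $\varepsilon$ is a chain homotopy equivalence over $\Z H_O$. Hence $\Gamma\varepsilon\colon\Gamma C\to\Z$ has an $H_O$-linear simplicial section $\eta_O$, and there is an $H_O$-linear simplicial homotopy $(h_{O,\alpha})$ from the identity to $\eta_O\circ\Gamma\varepsilon$. Then $\eta=\bigotimes_OT_O(\eta_O)$ is an $F$-linear section of $T(\Gamma\varepsilon)$. The maps $\bigotimes_OT_O(h_{O,\alpha})$ form an $F$-linear simplicial homotopy from the identity to $\eta\circ T(\Gamma\varepsilon)$. Passing to normalised complexes, $P_*\to\Z$ is a chain homotopy equivalence over $\Z F$.
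\end{proof}

\begin{prop}\label{tensor}
Let $N$ have finite index $k$ in $G$, and let $\Fcd N=n<\infty$. Then $\Z$ has an $\FF$-split resolution $P_*$ by proper permutation $\Z G$-modules such that
\begin{enumerate}
\item $P_m=0$ for $m>kn$;
\item for $m>n$, no stabiliser of a basis element of $P_m$ is transitive on $G/N$.
\end{enumerate}
\end{prop}
\begin{proof}
By Lemma \ref{perm} there is an $\FF$-split resolution $C_*\tos\Z$ over $\Z N$ with $C_j=\Z\Omega_j$, where the $N$-sets $\Omega_j$ have finite stabilisers and are empty for $j>n$. Let $P_*$ be the resolution of Lemma \ref{split}.

The module $(\Gamma C)_m$ has as a basis the $N$-set $\Sigma_m$ of pairs $(s,\omega)$, with $s\colon[m]\tos[j]$ and $\omega\in\Omega_j$. We call $s$ the \emph{label} of the pair. It is unchanged by $N$. Call $i\in\{0,\dots,m-1\}$ a \emph{jump} of $s$ if $s(i)\neq s(i+1)$. A label has at most $n$ jumps. The $i$-th degeneracy maps $\Sigma_{m-1}$ onto the set of those elements of $\Sigma_m$ whose label does not jump at $i$.

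It follows that $T((\Gamma C)_m)$ is a permutation module. A basis element $b=(b_x)_{x\in G/N}$ consists of one point $b_x$ in each fibre of $G\times_N\Sigma_m\to G/N$. The group $G_b\cap N$ fixes the coordinate of $b$ at the coset $N$, and so it is finite. Therefore $G_b$ is finite. Each $b_x$ has a label $s_x$, and $s_{gx}=s_x$ for $g\in G_b$.

The image of the $i$-th degeneracy of $T(\Gamma C)$ is spanned by those $b$ for which no $s_x$ jumps at $i$. Hence $P_m$ is the permutation module on those $b$ for which each of $0,\dots,m-1$ is a jump of some $s_x$. If such a $b$ exists then $m\leq kn$. If moreover $G_b$ is transitive on $G/N$, then all the $s_x$ coincide and $m\leq n$.
\end{proof}

Part (1) is an instance of the bound of Dold and Puppe for functors of degree $k$, and it already shows that $\Fcd G$ is finite. Part (2) gives the exact value.

\begin{LM}\label{prime}
If $N$ is a normal subgroup of prime index in $G$, then $\Fcd G\leq\Fcd N$.
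\end{LM}
\begin{proof}
We may assume that $\Fcd N=n<\infty$. Take $P_*$ as in Proposition \ref{tensor}. A subgroup of $G$ which is not transitive on $G/N$ lies in $N$. So for $m>n$ the module $P_m$ is induced from $N$. As the index is finite, it is also coinduced from $N$.

We show by descending induction that \eqref{syz} splits over $\Z G$ for all $j\geq n$. For large $j$ we have $K_{j+1}=0$. Let $j\geq n$, and suppose that the sequence with index $j+1$ splits. Then there is a split injection
\[
\iota\colon K_{j+1}\hookrightarrow P_{j+1}\cong\Hom_{\Z N}(\Z G,U)
\]
for some $\Z N$-module $U$. It is adjoint to an $N$-linear map $K_{j+1}\to U$. Since $\Fcd N\leq j$, the sequence \eqref{syz} splits over $\Z N$, so this map extends to an $N$-linear map $P_j\to U$. By adjunction, $\iota$ extends to a $G$-linear map $P_j\to P_{j+1}$. Composing with a left inverse of $\iota$ gives a $G$-linear retraction of $P_j$ onto $K_{j+1}$. This completes the induction, and the case $j=n$ gives $\Fcd G\leq n$.
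\end{proof}

\begin{thm}\label{index}
If $N$ has finite index in $G$, then $\Fcd G=\Fcd N$.
\end{thm}
\begin{proof}
It suffices to show that $\Fcd N\leq n$ implies $\Fcd G\leq n$. Passing to the core, we may assume that $N$ is normal. For each prime $p$, let $G_p$ be the preimage of a Sylow $p$-subgroup of $G/N$. There is a subnormal series from $N$ to $G_p$ with factors of order $p$, so $\Fcd G_p\leq n$ by Lemma \ref{prime}.

Let $P_*\tos\Z$ be an $\FF$-projective resolution over $\Z G$. Then $P_n\tos K_n$ has a $G_p$-linear section $t_p$. The map $\sum_{gG_p\in G/G_p}gt_pg^{-1}$ is $G$-linear, and its composite with $P_n\tos K_n$ is multiplication by $[G:G_p]$. These indices have greatest common divisor $1$. So some integral combination of these maps is a $G$-linear section, and $\Fcd G\leq n$.
\end{proof}

\begin{thm}\label{main}
For every group extension $N\hookrightarrow G\tos Q$,
\[
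\Fcd G\leq\Fcd N+\Fcd Q.
\]
In particular, the class of groups of finite $\FF$-cohomological dimension is closed under extensions.
\end{thm}
\begin{proof}
By Theorem \ref{index}, the preimage of every finite subgroup of $Q$ has the same $\FF$-cohomological dimension as $N$. Now apply Proposition \ref{reduce}.
\end{proof}

\begin{rem}
For torsion-free $N$, Theorem \ref{index} gives a new proof of the equality $\Fcd G=\vcd G$ of \cite{MPN}. Gandini \cite[3.14]{gandini} asks whether $\Fcd G$ is finite whenever $\Z$ has a resolution of finite length by proper permutation modules, split or not. Lemma \ref{split} avoids that question and does not answer it.
\end{rem}

\section{Group extensions and the Bredon dimension}

Theorem \ref{index} fails for the Bredon dimension \cite{LN}. In this section we show that the failure is bounded by the length of the quotient.

Until Theorem \ref{bredon}, fix an extension $N\hookrightarrow G\stackrel{\pi}{\tos}Q$ with $Q$ finite and $\gd_{\FF}N=n<\infty$. Let $X$ be a finite dimensional model for $E_{\FF}G$. One exists by \cite[Theorem 3.1]{lueck}. For $A\leq Q$ put $G(A)=\pi^{-1}(A)$, and consider the subcomplexes
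\[
X_A=\{x\in X:\pi(G_x)\geq A\},\qquad X_{>A}=\bigcup_{B>A}X_B .
\]
Note that $X_B$ is $G(A)$-invariant whenever $A\leq B$.

\begin{LM}\label{diag}
For every $B\leq Q$, the space $X_B$ is $G(B)$-homotopy equivalent to a $G(B)$-CW-complex of dimension at most $n$.
\end{LM}
\begin{proof}
The space $X_B$ consists of the points whose stabiliser in $G(B)$ is transitive on $G(B)/N$. This condition is preserved by $G(B)$-maps and $G(B)$-homotopies, so we may replace $X$ by any model for $E_{\FF}G(B)$.

By equivariant simplicial approximation and barycentric subdivision, there is an $n$-dimensional simplicial set $Y$ with an $N$-action whose realisation is a model for $E_{\FF}N$. Let $Y_x$ be the fibre of $G(B)\times_NY$ over $x\in G(B)/N$, and let $Z=\prod_xY_x$. As in Proposition \ref{tensor}, the group $G(B)$ acts on $Z$ with finite stabilisers. For a finite subgroup $F$ we have $Z^F\cong\prod_OY^{H_O}$, in the notation of Lemma \ref{split}. So $|Z|$ is a model for $E_{\FF}G(B)$.

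Let $z=(y_x)$ be a simplex of $Z$ of dimension greater than $n$, with transitive stabiliser. Any one of its coordinates lies in the image of the $i$-th degeneracy for some $i$. By transitivity all of them do, for the same $i$. Thus $z$ is degenerate.
\end{proof}

\begin{LM}\label{pair}
Let $A\leq Q$, and let $M$ be a contravariant Bredon module for $G(A)$. Then $H^j_{G(A)}(X_A,X_{>A};M)=0$ for $j>n+l(Q)$.
\end{LM}
\begin{proof}
Write $h^*$ for $H^*_{G(A)}(-;M)$. By Lemma \ref{diag}, $h^j(X_B)=0$ for $j>n$ and $B\geq A$. Let $\mathcal B$ be a collection of subgroups of $Q$ containing $A$, closed under passing to larger subgroups, and put $X_{\mathcal B}=\bigcup_{B\in\mathcal B}X_B$. We claim that if every chain in $\mathcal B$ has at most $r$ members, then $h^j(X_{\mathcal B})=0$ for $j\geq n+r$.

For $r=0$ the space is empty. Let $r\geq1$, and obtain $\mathcal B'$ from $\mathcal B$ by deleting the minimal members. By excision, $h^j(X_{\mathcal B},X_{\mathcal B'})$ is the sum of the groups $h^j(X_B,X_{>B})$ over the minimal members $B$. By induction, $X_{\mathcal B'}$ and these spaces $X_{>B}$ have no cohomology in degrees $\geq n+r-1$. The claim now follows from the long exact sequences of the pairs.

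The claim applies to $X_{>A}$ with $r=l(Q)$, and the long exact sequence of $(X_A,X_{>A})$ gives the lemma.
\end{proof}

\begin{thm}\label{bredon}
For every group extension $N\hookrightarrow G\tos Q$,
\[
\cd_{\FF}G\leq\gd_{\FF}N+\cd_{\FF}Q+l(Q).
\]
\end{thm}
\begin{proof}
Proposition \ref{reduce} also holds with $\cd_{\FF}$ in place of $\Fcd$ \cite[Corollary 5.2]{MP02}. So we may assume that $Q$ is finite and use the notation above. Put $d=n+l(Q)$, and let $M$ be a contravariant Bredon module for $G$. We must show that $H^j_G(X;M)=0$ for $j>d$.

Filter $X$ by the $G$-subcomplexes $\{x:|\pi(G_x)|\geq t\}$. The Bredon cochain complex of two consecutive terms is the direct sum, over representatives $A$ of the conjugacy classes of subgroups of order $t$ in $Q$, of the complexes $(E^*)^W$, where
\[
E^*=D^*(X_A,X_{>A};M)^{G(A)},\qquad W=N_Q(A)/A .
\]
A cell of $X_A$ outside $X_{>A}$ has its whole stabiliser in $G(A)$. This has two consequences. First, $E^*$ computes $H^*_{G(A)}(X_A,X_{>A};M)$, so it is exact above degree $d$ by Lemma \ref{pair}. Second, $W$ freely permutes the $G(A)$-orbits of these cells, so each $E^j$ is coinduced from the trivial subgroup of $W$ and has zero Tate cohomology.

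Let $Z^j\leq E^j$ be the cocycles. For $j\geq d$ there are exact sequences $Z^j\hookrightarrow E^j\tos Z^{j+1}$, and $Z^j=0$ for $j>\dim X$. By descending induction, $Z^j$ has zero Tate cohomology for all $j\geq d$. In particular $H^1(W;Z^j)=0$, and $(E^j)^W\to(Z^{j+1})^W$ is onto for $j\geq d$. So $(E^*)^W$ is exact above degree $d$. The filtration is finite, and the result follows.
\end{proof}

\begin{rem}
The bound is attained for every finite value of $l(Q)$. Leary and Petrosyan \cite[Corollary 1.2]{LP} construct groups with $\cd_{\FF}G=4m$ which are extensions of a torsion-free group of dimension $3m$ by a product of $m$ groups of prime order.
\end{rem}

\section{Leray numbers, unbounded torsion and linear groups}

We now drop all bounds on the lengths of finite subgroups. Throughout, $R$ is a commutative ring.

\begin{definition}
Let $S$ be a finite set of elements of finite order in $G$. Let $K(S)$ be the simplicial complex whose simplices are the non-empty subsets of $S$ that generate finite subgroups. The \emph{Leray number} $\lambda_R(G)$ is the least integer $\lambda\geq0$ such that
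\[
\widetilde H_j(K(S);V)=0\quad\text{for all $j\geq\lambda$, all such $S$ and all $R$-modules $V$.}
\]
If there is no such integer we put $\lambda_R(G)=\infty$. We write $\lambda(G)=\lambda_{\Z}(G)$.
\end{definition}

Finiteness of $\lambda(G)$ is a homological Helly property. It implies, for example, that a finite set generates a finite group as soon as all its subsets with at most $\lambda(G)+1$ elements do. The next lemma is standard for Leray numbers; see \cite{KalM}.

\begin{LM}\label{link}
Let $L$ be the link of a simplex of $K(S)$. Then $\widetilde H_j(L;V)=0$ for all $j\geq\lambda_R(G)$ and all $R$-modules $V$.
\end{LM}
\begin{proof}
Suppose that all full subcomplexes of a finite complex $K$ have this vanishing property, and let $v$ be a vertex. A full subcomplex of the link of $v$ has the form $\lk_{K'}(v)$, with $K'$ full in $K$. The Mayer--Vietoris sequence
\[
\widetilde H_{j+1}(K';V)\to\widetilde H_j(\lk_{K'}(v);V)\to\widetilde H_j(K'-v;V)
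\]
shows that it has the vanishing property too. Now use induction on the number of vertices of the simplex.
\end{proof}

From now on $X$ is the order complex of the poset of non-empty finite subsets of $G$. The stabilisers are finite, and a finite subgroup fixes a directed subposet. So $X$ is a simplicial model for $E_{\FF}G$.

Let $F\leq G$ be finite. Let $S$ be a finite set of elements of finite order which contains $F$ and is invariant under conjugation by $F$. Let $\mathcal L$ be the finite poset of those finite subgroups of $G$ that are generated by subsets of $S$. For a simplex $\sigma$ of $X$ put
\[
H_\sigma=\langle S\cap G_\sigma\rangle\in\mathcal L .
\]
A member of $\mathcal L$ fixes $\sigma$ if and only if it lies in $H_\sigma$. Also $F\cap G_\sigma=F\cap H_\sigma$. For $H\in\mathcal L$, let $Y_H$ be the subcomplex of $X^H$ formed by the simplices with $H_\sigma\neq H$. The group $W_H=N_F(H)/(F\cap H)$ acts on the pair $(X^H,Y_H)$, and it acts freely on the simplices outside $Y_H$.

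\begin{LM}\label{stratum}
For every $H\in\mathcal L$ and every $RW_H$-module $V$, the complex
\[
C_*(X^H,Y_H;R)\otimes_{RW_H}V
\]
is exact above degree $\lambda_R(G)$.
\end{LM}
\begin{proof}
Write $W=W_H$, $\lambda=\lambda_R(G)$ and $C_*=C_*(X^H,Y_H;R)$. This is a complex of free $RW$-modules.

The space $Y_H$ is covered by the subcomplexes $X^{\langle H,s\rangle}$ with $s\in S\setminus H$. All their intersections are empty or contractible, and the nerve of the cover is the link of the simplex $S\cap H$ in $K(S)$. Since $X^H$ is contractible, the nerve theorem and Lemma \ref{link} give
\begin{equation}\label{plain}
H_j(C_*\otimes_RV)=0\qquad\text{for all $j>\lambda$ and all $R$-modules $V$.}
\end{equation}

Next we show that $C_*$ is chain homotopy equivalent to a bounded complex of free $RW$-modules. Let $\Lambda=\{H'\in\mathcal L:H'>H\}$, on which $W$ acts by conjugation. The map $\sigma\mapsto H_\sigma$ from the face poset of $Y_H$ to $\Lambda$ is equivariant and order-reversing. The preimage of $\Lambda_{\geq H'}$ is the face poset of the contractible complex $X^{H'}$. By Quillen's fibre lemma \cite[1.6]{quillen}, the map is a homotopy equivalence. So in the derived category of $RW$-modules, $C_*$ is isomorphic to a shift of the reduced chain complex $\widetilde C_*(\Lambda;R)$.

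If $W=1$ this complex is bounded and free. Otherwise let $1\neq W_1\leq W$, with preimage $F_1\leq N_F(H)$. Since $F_1\subseteq S$, the inclusions
\[
H'\leq H'F_1\geq HF_1
\]
take place in $\Lambda^{W_1}$ for every $H'\in\Lambda^{W_1}$, and they contract this poset. Every intersection of complexes $|\Lambda^{W_1}|$ is again of this form, so their union $\Lambda_{\mathrm{sing}}$ is contractible. Hence $\widetilde C_*(\Lambda;R)$ is quasi-isomorphic to the bounded free complex $C_*(|\Lambda|,\Lambda_{\mathrm{sing}};R)$. Bounded below complexes of free modules which are isomorphic in the derived category are chain homotopy equivalent, so the assertion follows.

Thus $H_j(C_*\otimes_{RW}-)=0$ for all large $j$. Any $RW$-module $V$ embeds in the coinduced module $RW\otimes_RV$, with quotient $V'$ say. By \eqref{plain}, the connecting map
\[
H_{j+1}(C_*\otimes_{RW}V')\to H_j(C_*\otimes_{RW}V)
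\]
is onto for $j>\lambda$. Descending induction on $j$ finishes the proof.
\end{proof}

\begin{prop}\label{local}
Let $M$ be a covariant Bredon module with values in $R$-modules, and let $F\leq G$ be finite. Then $D_*(X;M)_F$ is exact above degree $\lambda_R(G)$.
\end{prop}
\begin{proof}
Every homology class of $D_*(X;M)_F$ comes from $D_*(X_0;M)_F$ for some finite $F$-invariant subcomplex $X_0$. Let $S$ be the union of $F$ and the stabilisers of the simplices of $X_0$, and use the notation introduced above. Define a complex of $RF$-modules by
\[
D^S_j=\bigoplus_{\dim\sigma=j}M(H_\sigma),
\]
where $\sigma$ runs over all simplices of $X$. The boundary is induced by the inclusions $H_\sigma\leq H_\tau$ for the faces $\tau$ of $\sigma$. The inclusions $H_\sigma\leq G_\sigma$ give an $F$-linear chain map $D^S_*\to D_*(X;M)$. They are equalities on $X_0$, so the inclusion of $D_*(X_0;M)$ factors through this map. It is therefore enough to show that $(D^S_*)_F$ is exact above degree $\lambda_R(G)$.

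Filter $D^S_*$ by the subcomplexes on which $|H_\sigma|\geq t$. This filtration is finite, and in each degree it splits over $F$. So it induces a filtration of $(D^S_*)_F$ with quotients
\[
\bigoplus_H C_*(X^H,Y_H;R)\otimes_{RW_H}M(H),
\]
where $H$ runs over the $F$-conjugacy classes of members of $\mathcal L$ of order $t$. Here we use that $F\cap H$ acts trivially on $M(H)$. The result follows from Lemma \ref{stratum}.
\end{proof}

\begin{thm}\label{leray}
For every group $G$ and every commutative ring $R$,
\[
\lambda_R(G)\leq\hd_{\FF,R}G\leq\Fcd G+\lambda_R(G).
\]
\end{thm}
\begin{proof}
Let $S$ be a finite set of elements of finite order, and let $V$ be an $R$-module. By the nerve theorem, $K(S)$ is homotopy equivalent to $Y=\bigcup_{s\in S}X^s$. The assignment
\[
\Omega\mapsto V\otimes\Bigl(\Z\Omega\big/\Z\bigl[\textstyle\bigcup_{s\in S}\Omega^s\bigr]\Bigr)
\]
is a functor on $G$-sets which takes disjoint unions to direct sums. It therefore defines a covariant Bredon module $M$ with
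\[
H_{j+1}^G(X;M)=H_{j+1}(X,Y;V)\cong\widetilde H_j(K(S);V).
\]
This proves the first inequality.

For the second we may assume that $n=\Fcd G$ and $\lambda=\lambda_R(G)$ are finite. Let $P_*\tos\Z$ be a resolution as in Lemma \ref{perm}. Let $M$ be any covariant Bredon module with values in $R$-modules, and put $D_*=D_*(X;M)$. Consider the double complex $(D_i\otimes_{\Z}P_j)_G$.

For fixed $i$ it is a direct sum of complexes $(M(G_\sigma)\otimes P_*)_{G_\sigma}$. The map $P_*\to\Z$ is a chain homotopy equivalence over each $G_\sigma$. So the total complex has the homology of $(D_*)_G$, which is $H^G_*(X;M)$.

For fixed $j$ it is a direct sum of complexes $(D_*\otimes\Z[G/F])_G\cong(D_*)_F$ with $F$ finite. These are exact above degree $\lambda$ by Proposition \ref{local}. Since $P_j=0$ for $j>n$, the total complex is exact above degree $n+\lambda$.
\end{proof}

\begin{cor}\label{char}
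A countable group $G$ has a finite dimensional model for $E_{\FF}G$ if and only if $\Fcd G$ and $\lambda(G)$ are both finite. If $G$ is a countable extension of two groups of finite Bredon geometric dimension, then $\gd_{\FF}G<\infty$ if and only if $\lambda(G)<\infty$.
\end{cor}
\begin{proof}
The first statement follows from Theorem \ref{leray}, \eqref{compare} and the inequality $\Fcd G\leq\cd_{\FF}G$. In the second, $\Fcd G$ is finite by Theorem \ref{main}.
\end{proof}

To bound the Leray number one may enlarge finite subgroups to locally finite ones, and this can shorten chains drastically.

\begin{LM}\label{hull}
Suppose that each finite subgroup $H$ of $G$ is assigned a locally finite subgroup $c(H)\geq H$, in such a way that $H\leq H'$ implies $c(H)\leq c(H')$. If every chain of subgroups of the form $c(H)$ has length at most $m$, then $\lambda(G)\leq m$. In particular $\lambda(G)\leq l(G)$.
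\end{LM}
\begin{proof}
Let $S$ be a finite set of elements of finite order. If $S$ meets $c(1)$, then $K(S)$ is a cone. Otherwise let $\mathcal P$ be the poset of the groups $c(\langle\sigma\rangle)$, where $\sigma$ is a simplex of $K(S)$. They all contain $c(1)$ strictly, so $\dim|\mathcal P|<m$. We have order-preserving maps $\sigma\mapsto c(\langle\sigma\rangle)$ and $C\mapsto S\cap C$ between the face poset of $K(S)$ and $\mathcal P$. Their composite sends each simplex to one containing it, and so is homotopic to the identity. Thus $K(S)$ is a homotopy retract of $|\mathcal P|$.
\end{proof}

\begin{prop}\label{linear}
For each $n\geq1$ there is a number $m(n)$ such that $\lambda(\GL_n(k))\leq m(n)$ for every field $k$.
\end{prop}
\begin{proof}
The Leray number does not increase on passing to subgroups, so we may assume that $k$ is algebraically closed. We construct a function $c$ as in Lemma \ref{hull}.

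Suppose first that $k$ has characteristic $p>0$, and let $k_0$ be the algebraic closure of $\mathbb F_p$ in $k$. The ring $k\otimes_{k_0}k$ is a domain. Let $L$ be its field of fractions. The two embeddings $\iota_1,\iota_2\colon k\to L$ agree exactly on $k_0$. Consider the multiplicative map
\[
\rho\colon\GL_n(k)\to\mathcal A=\prod_{j=1}^n\End_L\bigl(\textstyle\bigwedge^jL^n\bigr)^2,\qquad
\rho(g)=\bigl(\textstyle\bigwedge^j\iota_1g,\ \bigwedge^j\iota_2g\bigr)_j .
\]
For a finite subgroup $H$, let $\mathcal A(H)$ be the $L$-span of $\rho(H)$, and put $c(H)=\rho^{-1}(\mathcal A(H))$. This is a subgroup containing $H$, because $\mathcal A(H)$ is a finite dimensional unital subalgebra. Clearly $c$ preserves inclusions.

For each $j$, the difference of the traces of the two $j$-th components is a linear form on $\mathcal A$. It vanishes on $\rho(H)$, and hence on $\mathcal A(H)$. So every element of $c(H)$ has its characteristic polynomial over $k_0$. Its eigenvalues are then roots of unity, and it has finite order because $p>0$. Periodic linear groups are locally finite \cite[4.9]{wehrfritz}, so $c(H)$ is locally finite. Finally $\mathcal A(H)$ is the span of $\rho(c(H))$. A chain of groups $c(H)$ therefore gives a chain of subspaces of $\mathcal A$, and has length at most $2\binom{2n}{n}$.

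Now suppose that $k$ has characteristic $0$. By Jordan's theorem \cite[9.2]{wehrfritz} there is an integer $J$, depending only on $n$, such that every finite subgroup $H$ has an abelian normal subgroup of index at most $J$. That subgroup is diagonalisable, so it is generated by $n$ elements. Put $e=J!$, and let $H^e$ be generated by the $e$-th powers in $H$. Then $H^e$ is abelian and normal in $H$, of index at most $Je^n$. Its $k$-span is an algebra isomorphic to $k^r$ with $1\leq r\leq n$. Let $U(H)\cong(\Q/\Z)^r$ be the group of units of finite order in this algebra. It is normalised by $H$, and we put $c(H)=H\,U(H)$. This group is locally finite, and $c$ preserves inclusions.

The index of $U(H)$ in $c(H)$ is at most $Je^n$. Since $U(H)$ is divisible, $c(H)\leq c(H')$ implies $U(H)\leq U(H')$. The group $U(H)$ is determined by its span, so it takes at most $n$ values along a chain of groups $c(H)$. While it stays constant, its index at least doubles at each step. Hence a chain has at most $n(1+\log_2(Je^n))$ members.
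\end{proof}

\begin{cor}
Let $k$ be a field and let $G\leq\GL_n(k)$ be countable. Then
\[
\cd_{\FF}G\leq\Fcd G+m(n)+1 .
\]
In particular, Conjecture \ref{KM} and the conjecture of Nucinkis hold for $G$.
\end{cor}
\begin{proof}
Combine Theorem \ref{leray}, Proposition \ref{linear} and \eqref{compare}.
\end{proof}

Smith theory gives a rational form of Conjecture \ref{KM} for another class of groups with unbounded torsion, which includes all $p$-groups.

\begin{cor}
Let $G$ act properly on a contractible complex $Z$ of dimension $d\geq1$. If every finite subgroup of $G$ has prime power order, then $\hd_{\FF,\Q}G\leq2d$.
\end{cor}
\begin{proof}
We have $\Fcd G\leq d$ by \cite{bouc,KW}, so it suffices to show that $\lambda_{\Q}(G)\leq d$. If $1\in S$ then $K(S)$ is a cone. Otherwise it is the disjoint union of the complexes $K(S_p)$, where $S_p$ is the set of $p$-elements of $S$.

By Smith's theorem \cite[VII.10.5]{brown}, finite $p$-subgroups have $\mathbb F_p$-acyclic fixed sets in $Z$. Infinite subgroups have no fixed points. So $K(S_p)$ has the mod $p$ homology of $\bigcup_{s\in S_p}Z^s$. This is a subcomplex of a contractible $d$-complex, and so it has no homology in degrees $\geq d$. Since $K(S_p)$ is finite, its rational homology vanishes in these degrees as well.
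\end{proof}

\begin{question}\label{q}
Is there a function $f$ such that $\lambda(G)\leq f(d)$ whenever $G$ acts properly on a contractible complex of dimension $d$?
\end{question}

\begin{rem}
Question \ref{q} is equivalent to Conjecture \ref{KM} for countable groups. A positive answer gives the conjecture by Corollary \ref{char}. A negative answer gives finitely generated groups with unbounded Leray numbers, acting properly on contractible complexes of one fixed dimension. Their free product is then a countable $\HF$-group with infinite Leray number.
\end{rem}

\begin{thebibliography}{MPN06}

\bibitem[Bou99]{bouc} S. Bouc, \emph{Le complexe de cha\^ines d'un $G$-complexe simplicial acyclique}, J. Algebra 220 (1999).

\bibitem[Bro82]{brown} K. S. Brown, \emph{Cohomology of groups}, Graduate Texts in Mathematics 87, Springer, 1982.

\bibitem[Cha08]{guido} I. Chatterji (ed.), \emph{Guido's book of conjectures}, Monographies de L'Enseignement Math\'ematique 40, 2008.

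\bibitem[CK86]{CK} F. Connolly and T. Ko\'zniewski, \emph{Finiteness properties of classifying spaces of proper $\Gamma$-actions}, J. Pure Appl. Algebra 41 (1986).

\bibitem[Deg13]{degrijse} D. Degrijse, \emph{Bredon cohomological dimensions for proper actions and Mackey functors}, arXiv:1305.1227.

\bibitem[DP61]{DP} A. Dold and D. Puppe, \emph{Homologie nicht-additiver Funktoren. Anwendungen}, Ann. Inst. Fourier 11 (1961), 201--312.

\bibitem[Eve91]{evens} L. Evens, \emph{The cohomology of groups}, Oxford University Press, 1991.

\bibitem[Gan12]{gandini} G. Gandini, \emph{Cohomological invariants and the classifying space for proper actions}, Groups Geom. Dyn. 6 (2012), 659--675. Numbering as in arXiv:1106.3022.

\bibitem[GN12]{GN} G. Gandini and B. E. A. Nucinkis, \emph{Some $\HF$-groups with unbounded torsion and a conjecture of Kropholler and Mislin}, arXiv:1206.2631.

\bibitem[KaM06]{KalM} G. Kalai and R. Meshulam, \emph{Intersections of Leray complexes and regularity of monomial ideals}, J. Combin. Theory Ser. A 113 (2006).

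\bibitem[KM98]{KM} P. H. Kropholler and G. Mislin, \emph{Groups acting on finite dimensional spaces with finite stabilizers}, Comment. Math. Helv. 73 (1998), 122--136.

\bibitem[KW11]{KW} P. H. Kropholler and C. T. C. Wall, \emph{Group actions on algebraic cell complexes}, Publ. Mat. 55 (2011).

\bibitem[LN03]{LN} I. J. Leary and B. E. A. Nucinkis, \emph{Some groups of type $VF$}, Invent. Math. 151 (2003), 135--165.

\bibitem[LP17]{LP} I. J. Leary and N. Petrosyan, \emph{On dimensions of groups with cocompact classifying spaces for proper actions}, Adv. Math. 311 (2017); arXiv:1504.02704.

\bibitem[L\"uc00]{lueck} W. L\"uck, \emph{The type of the classifying space for a family of subgroups}, J. Pure Appl. Algebra 149 (2000), 177--203.

\bibitem[LM00]{LM} W. L\"uck and D. Meintrup, \emph{On the universal space for group actions with compact isotropy}, Contemp. Math. 258 (2000), 293--305.

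\bibitem[MP02]{MP02} C. Mart\'inez-P\'erez, \emph{A spectral sequence in Bredon (co)homology}, J. Pure Appl. Algebra 176 (2002), 161--173.

\bibitem[MP07]{MP07} C. Mart\'inez-P\'erez, \emph{A bound for the Bredon cohomological dimension}, J. Group Theory 10 (2007).

\bibitem[MP11]{MP13} C. Mart\'inez-P\'erez, \emph{Subgroup posets, Bredon cohomology and equivariant Euler characteristics}, arXiv:1111.3772.

\bibitem[MPN06]{MPN} C. Mart\'inez-P\'erez and B. E. A. Nucinkis, \emph{Cohomological dimension of Mackey functors for infinite groups}, J. London Math. Soc. (2) 74 (2006).

\bibitem[Nuc99]{N99} B. E. A. Nucinkis, \emph{Cohomology relative to a $G$-set and finiteness conditions}, Topology Appl. 92 (1999).

\bibitem[Nuc00]{N00} B. E. A. Nucinkis, \emph{Is there an easy algebraic characterisation of universal proper $G$-spaces?}, Manuscripta Math. 102 (2000).

\bibitem[Nuc04]{N04} B. E. A. Nucinkis, \emph{On dimensions in Bredon homology}, Homology Homotopy Appl. 6 (2004).

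\bibitem[Qui78]{quillen} D. Quillen, \emph{Homotopy properties of the poset of nontrivial $p$-subgroups of a group}, Adv. Math. 28 (1978), 101--128.

\bibitem[SJG13a]{SJG2} S. St.~John-Green, \emph{Cohomological finiteness conditions for Mackey and cohomological Mackey functors}, arXiv:1310.6262.

\bibitem[SJG13b]{SJG} S. St.~John-Green, \emph{On the Gorenstein and $\FF$-cohomological dimensions}, arXiv:1311.6156.

\bibitem[Weh73]{wehrfritz} B. A. F. Wehrfritz, \emph{Infinite linear groups}, Springer, 1973.

\bibitem[Wei94]{weibel} C. A. Weibel, \emph{An introduction to homological algebra}, Cambridge University Press, 1994.

\end{thebibliography}
\end{document}
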